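# Evaporation and final atom number of a self-bound magnetic quantum droplet

Claude

*Autonomous unpublished manuscript*

**A droplet of a dilute magnetic quantum liquid holds together only if it contains enough atoms. This critical number is measured by letting three-body loss erode the droplet until it expands, and counting the atoms that remain [1,2]. The method assumes that the droplet does evaporate, that the loss then stops, and that the remainder equals the static threshold. Here we prove the first two statements within the extended Gross–Pitaevskii theory and quantify the error in the third. With loss, every finite-energy cloud ends as a freely expanding gas with a non-zero atom number. Without loss, every cloud with fewer than $\sqrt{2/3}$ times the zero-energy atom number evaporates, whatever its shape or energy. For weak loss, this number is a floor for the remainder left by any droplet. For dysprosium it lies 5% below a published numerical threshold. Finally, assuming that the droplet branch ends in a non-degenerate fold, we prove that break-up is delayed past the threshold. The deficit scales as the 4/5 power of the loss coefficient, with a prefactor fixed by a pole of the first Painlevé transcendent.**

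Quantum fluctuations can stabilize an attractive Bose gas [3], and for magnetic atoms they allow droplets in free space [4,5]. Schmitt et al. [1] observed such droplets and identified the plateau of the decaying atom number with the boundary between liquid and gas. Böttcher et al. [2] extended the measurement to ten times larger atom numbers and found indications of values below the Gross–Pitaevskii prediction. Numerical work distinguishes two thresholds: the binding number $N_{\rm b}$, at which the energy changes sign, and a smaller number $N_{\rm c}$, at which the metastable droplet disappears [6,7]. Rigorous work on the lossless equation has established ground states above $N_{\rm b}$ [8,9], and dispersal of sufficiently small initial data [8]. To our knowledge, no earlier result relates the plateau rigorously to either threshold.

We use the trap-free equation of ref. 1. Let $g$ be the contact coupling, $g_{\rm qf}$ the coefficient of the fluctuation term, $L_3$ the loss coefficient and $\epsilon_{\rm dd}>1$ the relative dipolar strength. We measure density in units of $n_0=(g/g_{\rm qf})^2$, time in units of $\hbar/gn_0$ and length in units of $\hbar/\sqrt{2mgn_0}$. With $n=|\psi|^2$ and $\gamma=\hbar L_3n_0/2g$, the equation is

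$$i\partial_t\psi=-\Delta\psi+(Kn)\psi+|\psi|^3\psi-i\gamma|\psi|^4\psi,\qquad K=1-\epsilon_{\rm dd}+3\epsilon_{\rm dd}\,\partial_3^2\Delta^{-1}.\tag{1}$$

The atom number is $N=\int n$, and the energy is $E=T-A+Q$, where

$$T=\int|\nabla\psi|^2,\qquad A=-\tfrac12\int nKn,\qquad Q=\tfrac25\int n^{5/2}.$$

The binding number $N_{\rm b}=\inf\{N(\psi):E(\psi)<0\}$ is positive and finite [8,9]. We write $\|\cdot\|$ for the $H^1(\mathbb R^3)$ norm, $\psi_0$ for the initial state, $N_0$ for its atom number and $N_\infty=\lim_{t\to\infty}N(t)$ for the plateau. A solution *evaporates* if $\|\psi(t)-e^{it\Delta}\psi_+\|\to0$ for some $\psi_+\in H^1$.

**Theorem 1.** *For every $\gamma>0$ and every non-zero $\psi_0\in H^1$, the solution exists for all $t\ge0$ and evaporates, and $N_\infty>0$.*

The proof adapts the dissipation estimates of Antonelli and Sparber for contact interactions [10]. Related results for repulsive interactions appear in ref. 11. The next theorem locates the plateau, again with no assumption on symmetry or spectrum.

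**Theorem 2.** *Let $N_*=\sqrt{2/3}\,N_{\rm b}$.*

*(a) If $\gamma=0$, every $H^1$ solution with $N<N_*$ evaporates.*

*(b) Given $B,\eta>0$, there are $C,\gamma_0>0$ such that $\|\psi_0\|\le B$ and $0<\gamma\le\gamma_0$ imply*
$$N_\infty\ge\min(N_0,\,N_*-\eta)-C\gamma .$$

*(c) There is $c_1>0$ such that, for all $\gamma>0$, the conditions $E(\psi_0)\le0$ and $0<N_0\le2N_{\rm b}$ imply $N_\infty\le N_0-c_1$.*

For weak loss, a ground state prepared just above $N_{\rm b}$ therefore leaves between $0.816N_{\rm b}$ and $N_{\rm b}-c_1/2$ atoms. For $^{164}$Dy at a scattering length of 80 Bohr radii, Blakie [7] computed $N_{\rm b}\approx2{,}350$ and $N_{\rm c}\approx2{,}020$. Our floor is then $N_*\approx1{,}920$, so the threshold in (a) is within 5% of the best possible one.

The closest precedents for (a) concern conservative three-body repulsion. Dispersal in a region of positive virial was proved by Killip, Oh, Pocovnicu and Visan [12], and by Ardila [13] with dipolar forces. We borrow the rescaling idea of ref. 12 and the interaction Morawetz strategy of Dodson and Murphy [14].

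To find the plateau precisely, we need information on the stationary droplets. Call a function *symmetric* if it is invariant under rotations about the field axis and under $x_3\to-x_3$. A stationary state solves $G_\mu(u)=0$, where

$$G_\mu(v)=-\Delta v+(K|v|^2)v+|v|^3v-\mu v .$$

For $u>0$, the linearization of $G_\mu$ acts on imaginary and real perturbations, respectively, as

$$L_-=-\Delta+K(u^2)+u^3-\mu,\qquad L_+=L_-+2uK(u\,\cdot)+3u^3 .$$

We use two hypotheses.

**(H1)** There is a continuous branch of positive symmetric stationary states $u_\mu\in H^1$, $\mu_0\le\mu\le\mu_{\rm c}<0$. On symmetric functions, $L_+$ is invertible and has exactly one negative eigenvalue. The atom number $\mathcal N(\mu)=N(u_\mu)$ satisfies $\mathcal N'<0$ for $\mu<\mu_{\rm c}$, $\mathcal N'(\mu_{\rm c})=0$ and $\kappa=\mathcal N''(\mu_{\rm c})>0$.

**(H2)** Write $u_{\rm c}=u_{\mu_{\rm c}}$. Every symmetric lossless solution that converges in $H^1$ to the circle $\{e^{i\theta}u_{\rm c}\}$ as $t\to-\infty$, without lying on it, evaporates.

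The first is the non-degenerate form of the numerical finding that a stable branch ends when one symmetric mode softens [6,7]. The second says that the marginal droplet disperses once it falls apart, which is consistent with the simulations in refs 1 and 2. We prove neither, and they are used only in Theorem 3.

At $\mu_{\rm c}$, put $N_{\rm c}=\mathcal N(\mu_{\rm c})$ and $\varphi=\partial_\mu u_\mu$. Define the inertia of the soft mode, the loss rate and a time scale by

$$M=\int\varphi\,L_-^{-1}\varphi,\qquad R=2\gamma\int u_{\rm c}^6,\qquad t_*=\Big(\frac{48M^2}{\kappa R}\Big)^{1/5}.$$

The Painlevé equation $y''=6y^2+\tau$ has a real solution $y_0=-\sqrt{-\tau/6}+O(\tau^{-2})$ as $\tau\to-\infty$, called the tritronquée solution. It is increasing for $\tau<0$, and its first real pole is at $\tau_0=2.3841\ldots$ [15,16].

**Theorem 3.** *Assume (H1). Let $\psi_0\in H^2$ be symmetric, with $\delta=\|\psi_0-u_{\mu_0}\|=o(\gamma^{3/5})$ as $\gamma\to0$. For a sufficiently small fixed $d>0$, let $t_d$ be the first time at which $\psi$ is at $H^1$ distance $d$ from the set of states $e^{i\theta}u_\mu$, $\mu_0\le\mu\le\mu_{\rm c}$. Then*

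$$N_\infty\le N(t_d)=N_{\rm c}-\big(\tau_0+o(1)\big)\Big(\frac{48M^2R^4}{\kappa}\Big)^{1/5}.\tag{2}$$

*If (H2) also holds, then $N_\infty=N(t_d)-O(\gamma)$, so the right-hand side of (2) is the plateau.*

Haberman [17] obtained the Painlevé equation by matched asymptotics for slow passage through a fold in ordinary differential equations. The lossless soft-mode equation for a soliton of minimal norm is also known [18,19]. The additional work here is to control the full field, including radiation, over the time of order $1/\gamma$ that the droplet takes to reach the fold.

Equation (2) can be expressed through measurable rates. Let $\Gamma=R/N_{\rm c}$ be the fractional loss rate. Linearizing the soft-mode equation (Methods) gives the frequency $\Omega\,(N/N_{\rm c}-1)^{1/4}$ near the fold, where $\Omega^4=\kappa N_{\rm c}/2M^2$. Under (H1) and (H2),

$$\frac{N_{\rm c}-N_\infty}{N_{\rm c}}\sim24^{1/5}\tau_0\Big(\frac\Gamma\Omega\Big)^{4/5}\approx4.50\Big(\frac\Gamma\Omega\Big)^{4/5}.\tag{3}$$

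This leading term is 1.8% for $\Gamma/\Omega=10^{-3}$ and 11% for $\Gamma/\Omega=10^{-2}$. It has the sign of the discrepancy in ref. 2. However, that work reports agreement between its static and lossy simulations, and we do not claim that (3) explains the discrepancy. Our estimates also limit the early evaporation of excited droplets proposed in ref. 1: under (H1), a small symmetric excitation of size $\delta$ cannot cause break-up above $N_{\rm c}+C(\delta^{4/3}+\gamma^{4/5})$.

All of these results concern equation (1), which omits thermal and quantum noise. Within that model, precise tests of many-body theory should distinguish the plateau from both static thresholds. Equation (3) supplies the correction from the plateau to $N_{\rm c}$ in terms of a loss rate and a mode frequency.

## Methods

**Notation and local theory** We write $\|\cdot\|_p$ for spatial $L^p$ norms, $[\,\cdot\,]_p$ for space–time $L^p$ norms on the time interval in question, and $\langle f_1,f_2\rangle={\rm Re}\int\bar f_1f_2$. The relation $\asymp$ means that the ratio lies between two positive constants. The operator $K$ is bounded on $L^p$ for $1<p<\infty$.

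Put $Y=[\psi]_{10}+[\psi]_{10/3}+[\nabla\psi]_{10/3}$. Apply the Strichartz estimates with the nonlinearity and its gradient in $L^{10/7}_{t,x}$. On an interval starting at $t_0$, Hölder's inequality gives

$$Y\le C\|\psi(t_0)\|+C\big([\psi]_5^2+[\psi]_5[\psi]_{10}^2+\gamma[\psi]_{10}^4\big)Y.\tag{4}$$

Together with the corresponding estimate for differences, this has the standard consequences [20,21]. A unique solution exists, and retains $H^2$ regularity, as long as $Y$ is finite. It evaporates exactly when $Y$ is finite on $[0,\infty)$. There is also *stability*: for bounded $\gamma$, if $Y\le Y_0$ on $[t_0,\infty)$, then small changes of $\gamma$ and of $\psi(t_0)$ in $H^1$ produce small changes of the solution in $Y$ and in $L^\infty_tH^1$. The required smallness depends only on $Y_0$. We may therefore derive estimates for $H^2$ solutions and pass to $H^1$ by approximation.

**Energy balance and proof of Theorem 1** Set $f=|\psi|^3$. Equation (1) gives $\dot N=-2\gamma\int f^2$ and $\dot E=-2\gamma\langle G_0(\psi),|\psi|^4\psi\rangle$. Since $|\nabla\psi|\ge|\nabla|\psi||$,

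$$\langle G_\mu(\psi),|\psi|^4\psi\rangle\ge\tfrac59\|\nabla f\|_2^2+\int f^2Kn+\int f^3-\mu\int f^2,\tag{5}$$

with equality for positive $\psi$. Moreover, $|\int n^3Kn|\le C\int n^4\le\int n^{9/2}+C_0\int n^3$ for some $C_0>0$. Hence

$$E(t)+C_0N(t)+\tfrac{10}9\gamma\int_0^t\|\nabla f\|_2^2\le E(0)+C_0N_0.\tag{6}$$

Because $|A|\le Q/2+CN$, this bounds $\|\psi(t)\|$ in terms of $\|\psi_0\|$, uniformly in $t$ and $\gamma\ge0$.

For $\gamma>0$, we have $[\psi]_6^6\le N_0/2\gamma$. Also $\|\psi\|_{10}^{10}\le\|\psi\|_6^4\|f\|_6^2\le C\|\nabla f\|_2^2$, so (6) bounds $[\psi]_{10}$. Divide the lifespan into finitely many intervals on which both norms are small. Since $[\psi]_5\le Y^{1/4}[\psi]_6^{3/4}$, equation (4) and continuity bound $Y$ on each interval. The solution is therefore global and evaporates.

On the same intervals, the Strichartz estimate without gradients bounds the $L^2$ norm of the Duhamel integral by $\frac12\|\psi(t_0)\|_2$. Each interval thus retains at least a quarter of its atoms, so $N_\infty>0$. ∎

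**Virial inequality** Let $V=2T-3A+\frac92Q$. For non-zero $v$, put $\alpha=(N(v)/N_*)^{2/3}$, $\beta^2=3\alpha/2$ and $\tilde v(x)=\frac32v(\beta x)$. Then $N(\tilde v)=N_{\rm b}$, so $E(\tilde v)\ge0$. Direct substitution gives $E(\tilde v)=\frac{27}{16}\beta^{-3}(2\alpha T-3A+\frac92Q)(v)$. Consequently,

$$V(v)\ge2\big[1-(N(v)/N_*)^{2/3}\big]\,T(v).\tag{7}$$

**Interaction Morawetz estimate** Let $\gamma=0$, $N\le N_*-\eta$ and $\|\psi_0\|\le B$. Constants in this section depend only on $B$, $\eta$ and $\epsilon_{\rm dd}$.

Put $j=2\,{\rm Im}\,\bar\psi\nabla\psi$ and $W=\nabla\partial_3\Delta^{-1}n$. The field $W$ is curl-free, with ${\rm div}\,W=\partial_3n$. Using this, the conservation laws become

$$\partial_tn=-{\rm div}\,j,\qquad\partial_tj_k=\partial_k\Delta n-\partial_l\big(j_kj_l/n+S_{kl}\big),$$

where

$$S_{kl}=4\partial_k|\psi|\partial_l|\psi|+\delta_{kl}\big[(1-\epsilon_{\rm dd})n^2+\tfrac65n^{5/2}\big]+6\epsilon_{\rm dd}\big[\delta_{l3}nW_k-W_kW_l+\tfrac12\delta_{kl}|W|^2\big].$$

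By Plancherel's theorem, $\int|W|^2=\int nW_3$, so $\int{\rm tr}\,S=2V(|\psi|)$. Also $|S|\le Ce$, where $e=|\nabla\psi|^2+n^2+n^{5/2}+|W|^2$ has bounded integral.

Choose a smooth non-increasing function $\zeta$ equal to 1 on $[0,1]$ and 0 on $[2,\infty)$. Put $\rho(r)=r^{-1}\int_0^r\zeta^2$ and $X(x)=x\rho(|x|/\lambda)$, with $\lambda\ge1$. Then $|X|\le2\lambda$ and $|\Delta\,{\rm div}X|\le C\lambda^{-2}$. The matrix

$$\nabla X=\zeta^2\,{\rm Id}+(\rho-\zeta^2)({\rm Id}-\hat x\otimes\hat x)$$

is even and positive semidefinite. Define

$$I=\iint n(x')\,X(x-x')\cdot j(x)\,dx\,dx',\qquad|I|\le C\lambda .$$

The terms of $\dot I$ that contain $j$ sum to $\frac12\iint n(x)n(x')\,\sigma\cdot(\nabla X)\sigma\ge0$, where $\sigma$ is the difference of $j/n$ at $x$ and $x'$. Therefore

$$\dot I\ge\iint n(x')\,\partial_lX_k(x-x')S_{kl}(x)\,dx\,dx'-C\lambda^{-2}.$$

Fix $x'$ and abbreviate $\zeta=\zeta(|x-x'|/\lambda)$. We claim that

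$$\int\zeta^2\,{\rm tr}\,S=2V(\zeta|\psi|)+O\Big(\lambda^{-1}+\int_{\lambda\le|x-x'|\le2\lambda}e\Big).$$

Moving $\zeta$ inside the gradient costs $O(\lambda^{-1})$. Replacing $\zeta^2$ by $\zeta^4$ or $\zeta^5$ in the other terms costs the shell integral. It remains to compare $\zeta^2W[n]$ with $W[\zeta^2n]$. Their difference is bounded pointwise by $C\lambda^{-1}|x|^{-2}*n$. By the Hardy–Littlewood–Sobolev inequality, its $L^2$ norm is at most $C\lambda^{-1}\|n\|_{6/5}$. This proves the claim.

By (7) and Sobolev's inequality, $V(\zeta|\psi|)\ge c\int_{|x-x'|<1}n$. Put $\Lambda=\iint_{|x-x'|<1}n(x)n(x')$ and $k=\rho-\zeta^2+\mathbf 1_{[1,2]}$. We have shown that

$$\dot I\ge c\Lambda-C\lambda^{-1}-C\iint n(x')\,k(|x-x'|/\lambda)\,e(x)\,dx\,dx' .$$

Since $\rho-\zeta^2=-r\rho'$, we have $\int_0^\infty k\,dr/r=1+\ln2$. Average over $\lambda\in[J,J\exp J]$ with weight $d\lambda/J\lambda$, and over any time interval of large length $\ell$. The mean of $\Lambda$ is at most $C(J^{-1}+\ell^{-1}J\exp J)$. For $J=\frac12\ln\ell$, this is $O(1/\ln\ell)$.

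Finally, tile space with cubes of side $1/2$. On each cube, $(\int n)^2\le\Lambda$ and $\|\psi\|_5^5\le\|\psi\|_2^{1/2}\|\psi\|_6^{9/2}$. Summing with the local Sobolev inequality gives $\|\psi\|_5^5\le C\Lambda^{1/8}$. Thus, on every interval of large length $\ell$,

$$\ell^{-1}[\psi]_5^5\le C(\ln\ell)^{-1/8}.\tag{8}$$

**Proof of Theorem 2** For (a), keep the setting of the preceding section. Fix a small $\vartheta$ and a large $\ell$. Split $[0,\infty)$ into a bounded number of intervals on which $[e^{it\Delta}\psi_0]_5\le\vartheta$. By (8), there is $\ell_0$ such that every interval of length $\ell_0$ contains a window $[t_1-\ell,t_1]$ on which $[\psi]_5\le\vartheta$.

Any interval of length at most $\ell_0$ contributes at most $C\ell_0$ to $[\psi]_5^5$. In each longer interval of the partition, choose a window within the first $\ell_0$ time units, and let $Z(t)$ be $[\psi]_5$ on $[t_1-\ell,t]$. For $t\ge t_1$, split the Duhamel integral at $t_1-\ell$.

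The earlier part is a difference of two free waves, so it is bounded in $L^{10/3}_{t,x}$. The nonlinearity is bounded in $L^1_x$, so the dispersive estimate bounds this part by $C\ell^{-1/2}$ in $L^\infty_{t,x}$. By interpolation, its $L^5_{t,x}$ norm is at most $C\ell^{-1/6}$.

For the later part, (4) bounds $Y$ while $Z$ is small. Its $L^{10}_{t,x}$ norm is then at most $CZ$. Its $L^{10/3}_{t,x}$ norm is at most $C(Z^2[\psi]_{10/3}+Z^3[\psi]_{10})\le CZ^2$. Interpolating again,

$$Z\le2\vartheta+C\ell^{-1/6}+CZ^{3/2}.$$

By continuity, $Z$ stays small to the end of the interval. Hence $[\psi]_5$ is bounded on $[0,\infty)$, and (4) gives $Y\le Y_0(B,\eta)$. This proves (a).

For (b), there is nothing to prove if $N$ always exceeds $N_*-\eta$. Otherwise, start a lossless solution from $\psi$ at the first time when $N\le N_*-\eta$. By (6) and the bound just proved, its $Y$ norm is bounded in terms of $B$ and $\eta$. By stability, so is that of $\psi$ for small $\gamma$. The subsequent loss is $2\gamma[\psi]_6^6\le C\gamma$.

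For (c), use $|A|\le C\|\psi\|_6^2\|\psi\|_3^2\le CT\|\psi\|_3^2$ and interpolate $L^3$ between $L^2$ and $L^5$. This gives $Q_0>0$ such that $N\le2N_{\rm b}$ and $Q\le Q_0$ imply $E\ge Q$. Thus $Q>Q_0$ initially, whereas $Q\to0$ by Theorem 1. When $Q=Q_0$ we have $E\ge Q_0$, so (6) gives $N_0-N\ge Q_0/C_0$. ∎

**Expansion about a droplet** From now on (H1) holds and all functions are symmetric. The map $G_\mu:H^1\to H^{-1}$ is $C^3$. By the implicit function theorem, the branch is $C^3$ and extends slightly past both ends. Write $u=u_\mu$ and $\varphi=\partial_\mu u$. Elliptic regularity bounds $u$, $\nabla u$, $\Delta u$ and $K(u^2)$ in $L^2\cap L^\infty$.

Both $L_\pm$ are relatively compact perturbations of $-\Delta-\mu$. Since $L_-u=0$ and $u>0$, the form of $L_-$ is coercive on $u^\perp$. In particular, $M>0$. Furthermore,

$$L_+\varphi=u,\qquad s:=-\langle u,\varphi\rangle=-\tfrac12\mathcal N'\asymp(\mathcal N-N_{\rm c})^{1/2}\quad(\mu\le\mu_{\rm c}).$$

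We need three estimates.

*Coercivity.* If $a=q\varphi+a_1$ is real, with $a\perp u$ and $a_1\perp\varphi$, then

$$\langle a,L_+a\rangle\ge c\,(sq^2+\|a_1\|^2).\tag{9}$$

For $s>0$, the vector $\varphi$ is a negative direction of $L_+$, and $u^\perp$ is its $L_+$-orthogonal complement. By (H1), the form is coercive on $u^\perp$, which proves (9) away from $\mu_{\rm c}$.

At $\mu_{\rm c}$ the form is non-negative on $u^\perp$ by continuity. A null vector satisfies $L_+a\propto u$ and is thus a multiple of $\varphi$. Near $\mu_{\rm c}$ it follows that $\langle a_1,L_+a_1\rangle\ge c\|a_1\|^2-C\langle a_1,u\rangle^2$. Since $\langle a_1,u\rangle=qs$ and $\langle a,L_+a\rangle=sq^2+\langle a_1,L_+a_1\rangle$, equation (9) holds there too.

*Dissipation.* If $v=u+z\in H^2$, with $z=a+ib$ and $\|z\|\le1$, then

$$\langle G_\mu(v),|v|^4v\rangle\ge\langle L_+a,u^5\rangle-C\|z\|^2.\tag{10}$$

To prove this, insert $f=u^3+f_1$ and $n=u^2+n_1$ in (5). In $L^2$, we have $f_1=3u^2a+O(\|z\|^2)$ and $n_1=2ua+O(\|z\|^2)$. Integrate the gradient cross term by parts, and bound $f^3$ below by its tangent at $u^3$. All remainders are then $O(\|z\|^2)$ except $\frac59\|\nabla f_1\|_2^2+\int f_1^2Kn$. This is at least $-C\|f_1\|_2^2$, because

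$$\Big|\int f_1^2Kn\Big|\le\|f_1\|_3^2\|Kn\|_3\le C\|f_1\|_2\|\nabla f_1\|_2 .$$

The linear term is identified by differentiating along real, smooth, compactly supported perturbations, for which (5) is an equality.

*Modulation.* Write $\psi=e^{i\theta}v$ with $v=u+a+ib$, fixing $\theta$ by $b\perp u$. Let $\mu$ depend on time, with $\dot\mu$ bounded, and put $\omega=\dot\theta+\mu$. Equation (1) becomes

$$\begin{aligned}\partial_t(u+a)&={\rm Im}\,G_\mu(v)+\omega b-\gamma|v|^4(u+a),\\-\partial_tb&={\rm Re}\,G_\mu(v)+\omega(u+a)+\gamma|v|^4b.\end{aligned}\tag{11}$$

Let $z=q\varphi+w$ be small, with $q$ real and $|q|\le C\|z\|$. Pairing the second equation with $u$ gives $\omega=-q+O(\|w\|+\|z\|^2)$. We claim that

$$\langle{\rm Re}\,G_\mu(v),\varphi\rangle+\omega\langle a,\varphi\rangle=\tfrac12(N-\mathcal N)-\tfrac14\mathcal N''q^2+O(\|z\|\|w\|+\|z\|^3).\tag{12}$$

The linear term is $\langle a,u\rangle=\frac12(N-\mathcal N-\|z\|_2^2)$. The total coefficient of $q^2$ is therefore $\frac12\langle G''[\varphi,\varphi],\varphi\rangle-\frac32\|\varphi\|_2^2$, where $G''$ is the second derivative of $G_\mu$ at $u$. Differentiating $L_+\varphi=u$ and pairing with $\varphi$ gives $\frac12\mathcal N''=3\|\varphi\|_2^2-\langle G''[\varphi,\varphi],\varphi\rangle$. This proves (12).

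**Adiabatic stage** Put $\nu=N-N_{\rm c}$. While $\nu>0$, choose $\mu$ by $\mathcal N(\mu)=N$ and $q$ by ${\rm Re}\,w\perp\varphi$. We work on an interval where $\|z\|\le c_2s$ and $\nu\ge\gamma^{4/5}$, with $c_2$ small. There $-\dot\nu\asymp\gamma$ and $\dot\mu=O(\gamma/s)$.

The excess energy is

$$D=E(\psi)-E(u)=\langle a,L_+a\rangle+\langle b,L_-b\rangle+O(\|z\|^3).$$

Since $\langle a,u\rangle=-\frac12\|z\|_2^2$, equation (9) gives $D\ge c(sq^2+\|w\|^2)$. The cubic errors are absorbed because $c_2$ is small. By (10),

$$\dot D=-2\gamma\langle G_\mu(v),|v|^4v\rangle\le-2\gamma\langle L_+a,u^5\rangle+C\gamma\|z\|^2.$$

We remove the linear term using $\xi=u^5+s^{-1}\|u\|_6^6\,\varphi$. This function is orthogonal to $u$, and $\partial_\mu\xi=O(s^{-2})$. Pair the second equation of (11) with $\xi$ and use (12). The result is

$$\frac d{dt}\big(D-2\gamma\langle b,\xi\rangle\big)\le-\frac{\gamma\|u\|_6^6\,\mathcal N''}{2s}q^2+C\gamma\Big(\|z\|^2+\frac{\|z\|\|w\|}s\Big)+\frac{C\gamma^2\|w\|}{s^3}.$$

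The first term is the most singular one, but it is negative near the fold. Elsewhere it is $O(\gamma\|z\|^2)$. The right-hand side is therefore at most $C\gamma\nu^{-3/4}D+C\gamma^2\nu^{-3/2}\sqrt D$.

Set $U=D-2\gamma\langle b,\xi\rangle+C_1\gamma^2/\nu$. Since $|\langle b,\xi\rangle|\le C\sqrt{D/\nu}$, a large $C_1$ ensures $U\asymp D+\gamma^2/\nu$. Then

$$\frac d{dt}\sqrt U\le C\gamma\nu^{-3/4}\sqrt U+C\gamma^2\nu^{-3/2}.$$

Now $\gamma\,dt\asymp-d\nu$, and $\nu^{-3/4}$ is integrable at zero. Gronwall's inequality gives

$$\nu^{1/2}q^2+\|w\|^2\le C(\delta^2+\gamma^2/\nu).\tag{13}$$

This implies $\|z\|\le c_2s/2$ whenever $\nu\ge C_2(\delta^{4/3}+\gamma^{4/5})$, with $C_2$ large. By continuity, (13) holds throughout that range. This also proves the bound on early break-up stated in the main text.

**Passage through the fold** Now expand about the fixed state $u_{\rm c}$, with $\mu=\mu_{\rm c}$. Let $\chi=L_-^{-1}\varphi$, taken orthogonal to $u_{\rm c}$. Redefine the coordinates by

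$$q=\langle a,\chi\rangle/M,\qquad w=z-q\varphi,\qquad P=\langle b,\varphi\rangle .$$

In $H^{-1}$ we have ${\rm Im}\,G_\mu(v)=L_-b+O(\|z\|\|w\|)$. Equations (11) and (12) therefore yield

$$M\dot q=P+O(\mathcal E),\qquad\dot P=-\tfrac12\nu+\tfrac14\kappa q^2+O(\mathcal E),\qquad\dot\nu=-R\big(1+O(\|z\|)\big),\tag{14}$$

where $\mathcal E=\|z\|\|w\|+\|z\|^3+\gamma$. To leading order this is the soft-mode equation $M\ddot q=-\nu/2+\kappa q^2/4$.

To control $w$, put $H=E(\psi)-E(u_{\rm c})-\mu_{\rm c}\nu$ and $a_1={\rm Re}\,w$. Since $2\langle a_1,u_{\rm c}\rangle=\nu-\|z\|_2^2$,

$$H=q\nu+\langle a_1,L_+a_1\rangle+\langle b,L_-b\rangle+O(\|z\|^3).$$

The form of $L_+$ is coercive on $\{u_{\rm c},\chi\}^\perp$, because $\langle\varphi,\chi\rangle\ne0$. Together with (10), this gives, for small $z$,

$$\|w\|^2\le C\big(\max(H,0)+|q|^3+|\nu|^{3/2}\big),\qquad\dot H\le C\gamma\|z\|.\tag{15}$$

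Put $h=\gamma^{1/5}$ and rescale by

$$\nu=-Rt_*\tau,\qquad q=q_*y,\qquad P=\frac{Mq_*}{t_*}\,p,\qquad q_*=\frac{24M}{\kappa t_*^2}.$$

Here $t_*\asymp h^{-1}$, $Rt_*\asymp h^4$ and $q_*=(12Rt_*/\kappa)^{1/2}\asymp h^2$.

Fix $\tau_1$ so negative that (13) applies for $\tau\le\tau_1$. On compact subsets of this range, the adiabatic state is $u_\mu=u_{\rm c}-\sqrt{2\nu/\kappa}\,\varphi+O(h^4)$, and the two choices of phase differ by $O(h^5)$. Since $\delta=o(h^3)$, equation (13) gives $q=O(h^2)$, $\|w\|=O(h^3)$ and $H=O(h^6)$ in the new coordinates. It also gives

$$\limsup_{\gamma\to0}\big|y+\sqrt{-\tau/6}\big|\le C|\tau|^{-3/4},\tag{16}$$

with $C$ independent of $\tau\le\tau_1$.

As long as $y$ and $\tau$ stay bounded, (15) propagates the bounds $H\le Ch^6$ and $\|w\|\le Ch^3$. Indeed, $\dot H\le Ch^7$ over a time $O(h^{-1})$. Hence $\mathcal E=O(h^5)$, and (14) becomes

$$y'=p+O(h),\qquad p'=6y^2+\tau+O(h).$$

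Along subsequences, $(y,p)$ thus converges locally uniformly to $(\bar y,\bar y')$, up to the first pole of $\bar y$. The limit solves the Painlevé equation and obeys the bound (16).

To identify it, put $y_1=\bar y-y_0$, so that $y_1''=12y_0y_1+6y_1^2$. As $\tau\to-\infty$, we have $y_1=O(|\tau|^{-3/4})$ and $y_1''\to0$, hence $y_1'\to0$. The function

$$\Phi=\tfrac12y_1'^2-6y_0y_1^2-2y_1^3$$

therefore tends to zero. For $\tau<0$ it satisfies $\Phi'=-6y_0'y_1^2\le0$, so $\Phi\le0$ there. But $\Phi\ge y_1^2$ for sufficiently negative $\tau$. Thus $\bar y=y_0$, and the whole family converges.

**Escape and proof of equation (2)** Let $t_2$ be the time at which $\tau=\tau_0-\eta$, where $\eta$ is small and fixed. The Laurent expansion at the pole gives $y_0\sim\eta^{-2}$ and $y_0'\sim2\eta^{-3}$. For small $\gamma$, it follows that $q(t_2)\asymp h^2\eta^{-2}$, that $P(t_2)>0$, and that $P^2/q^3$ is close to $M\kappa/6$. Integrating (15) gives $H(t_2)\le Ch^6/\eta$. The inequalities

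$$H\le q^3,\qquad P\ge(M\kappa/24)^{1/2}q^{3/2}\tag{17}$$

therefore hold strictly at $t_2$.

Fix a small $d_1$, independent of $\eta$ and $\gamma$. Consider times after $t_2$ for which (17) holds, $q\ge q(t_2)/2$, $\|z\|\le d_1$ and $t-t_2\le t_*$. Then $|\nu|\le C\eta^4q^2$ and $\gamma\le C\eta^5q^{5/2}$. By (15), $\|w\|\le Cq^{3/2}$, so $\|z\|\asymp q$ and $\mathcal E\le Cq^{5/2}$. Equation (14) now gives $P/2\le M\dot q\le2P$ and $\dot P\ge\kappa q^2/8$. Consequently $q$ increases, and

$$\frac{d(P^2)}{dq}\ge\frac{M\kappa}8q^2,\qquad\frac{dH}{dq}\le C\eta^5q^2 .$$

These estimates keep (17) strict. Since $\dot q\ge cq^{3/2}$, the norm $\|z\|$ reaches $d_1$ at a time $t_3$ with

$$t_3-t_2\le Cq(t_2)^{-1/2}\le C\eta t_*<t_* .$$

At $t_3$ we have $v=u_{\mu_{\rm c}+q}+O(q^{3/2})$, with $q\asymp d_1$. The branch consists of positive functions and is an injective curve with non-zero tangent. The distance of $v$ from every $e^{i\theta}u_\mu$ with $\mu\le\mu_{\rm c}$ is therefore at least $cd_1$. Up to $t_2$, the distance from this set is $o(1)$. For $d<cd_1$ we conclude that $t_2<t_d\le t_3$, and

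$$N(t_d)=N_{\rm c}-\big(\tau_0+O(\eta)\big)Rt_* .$$

Letting first $\gamma\to0$ and then $\eta\to0$ proves (2), since $N$ is non-increasing.

**The plateau** It remains to bound the loss after $t_d$ under (H2). Since $q(t_d)\ge cd$, the time $t_3-t_d$ is bounded, and the loss during it is $O(\gamma)$.

Take any sequence $\gamma\to0$. By (6) and local compactness, a subsequence of $e^{-i\theta(t_3)}\psi(t_3+t)$ converges weakly in $H^1$, for each $t$, to a solution $\Psi$ of the lossless equation. That equation is energy-subcritical, so $\Psi$ is its unique strong solution and conserves $N$ and $E$ [8,20].

Integrating $\dot q\ge cq^{3/2}$ backwards shows that $\Psi(t)$ lies within $C/t^2$ of the circle $\{e^{i\theta}u_{\rm c}\}$ for $t<0$. Hence $N(\Psi)=N_{\rm c}$ and $E(\Psi)=E(u_{\rm c})$. It does not lie on the circle, because $\langle\Psi(0),\chi\rangle\ge cd_1$. By (H2), it evaporates.

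The atom numbers at $t_3$ converge to $N(\Psi)$. Convergence at $t=0$ is therefore strong in $L^p$ for $2\le p<6$, and $A$ and $Q$ converge. By (15), $E(\psi(t_3))\le E(u_{\rm c})+o(1)$. Weak lower semicontinuity then forces $T$ to converge, so convergence is strong in $H^1$.

Stability now bounds $Y$ on $[t_3,\infty)$ along the subsequence. Since the sequence was arbitrary, $Y$ stays bounded as $\gamma\to0$. The remaining loss is $2\gamma[\psi]_6^6=O(\gamma)$, which completes the proof of Theorem 3. ∎
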